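\documentclass{amsart}

\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Uniqueness for MFG systems with large discount]{A short proof of uniqueness \\ for MFG systems with large discount}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cirant and Continelli that a Mean Field Game system with large discount and proportionally cheap control has at most one solution. The proof needs neither convexity nor estimates on the second derivatives of solutions, and it gives an explicit threshold, independent of the dimension and of the viscosity.
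\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple proof of uniqueness, when the discount $\lambda$ is large, for the Mean Field Game (MFG) system
\begin{equation}\label{MFG}\tag{${\rm MFG}_\lambda$}
\begin{cases}
-\partial_t u-\nu\Delta u+\frac1\lambda H(\lambda Du,x)+\lambda u=F(x,m(t)) & \text{in } \R^n\times(0,\infty),\\
\partial_t m-\nu\Delta m-{\rm div}\big(m\,D_pH(\lambda Du,x)\big)=0 & \text{in } \R^n\times(0,\infty),\\
m(0)=m_0,
\end{cases}
\end{equation}
where $\nu\ge0$. Systems of this type go back to \cite{LL,HMC}. The scaling in $\lambda$ is the one of Bardi and Cardaliaguet \cite{BC}, who proved that in the limit $\lambda\to\infty$ the population follows the McKean--Vlasov equation with drift $-D_pH(D_xF(x,m(t)),x)$. Cirant and Continelli \cite[Theorem 3.5]{CC} then showed that the uniqueness enjoyed by this limit equation already holds for large finite $\lambda$. We prove their result in the following form (Theorem \ref{main} is the precise statement).

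\begin{thm*}
Under conditions {\rm (F)} and {\rm (H)} of Section \ref{sec:prelim}, system \eqref{MFG} has at most one solution whenever $\lambda\ge16\,C_o(1+L)^2$.
\end{thm*}

Conditions (F) and (H) follow from the assumptions of \cite{CC}, with the same constants $C_o$ and $L$. Uniqueness holds among classical solutions such that $u$ has linear growth and bounded gradient. This class contains the one of \cite{CC}, where $u$ must also be bounded below and satisfy $\|D^2u\|_\infty\le1$. The threshold depends neither on $\nu$ nor on $n$. Existence is a separate statement, \cite[Proposition 2.2]{CC}, and is not discussed here.

The classical routes to uniqueness in MFG are monotonicity \cite{LL,MM} and smallness of the horizon or of the data \cite{BF}. Concerning large discounts, the convergence results of \cite{BC,CC} are extended to MFG of controls in \cite{GMR}, and a contraction property for entropy-regularized games is obtained in \cite{YAB}. The recent preprint \cite{CDLM}, which cites \cite{CC}, deals with monotonicity induced by discount factor transformations. Its text was not available to us, so we cannot compare proofs with it or rule out some overlap. No form of monotonicity is used below.

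Let us explain where the simplification comes from. As in \cite{CC}, we attach to two solutions their trajectories $X^1,X^2$, with the same initial point and the same noise. What has to be controlled is the difference between
\[
Y^1_t=\lambda Du_1(X^1_t,t)\qquad\text{and}\qquad Y^2_t=\lambda Du_2(X^2_t,t).
\]
In \cite{CC} this difference is split as
\[
|Y^1_t-Y^2_t|\le\|\lambda D^2u_1\|_\infty|X^1_t-X^2_t|+\|\lambda Du_1(\cdot,t)-\lambda Du_2(\cdot,t)\|_\infty ,
\]
and most of the work goes into the two norms on the right. It takes a Bernstein-type estimate for the Hessian, a stability estimate for Fokker--Planck equations, a comparison of the transition kernels of the two solutions, and two Gr\"onwall lemmas (Propositions 2.1, 2.3, 3.4 and Lemmas 2.9, 2.10 there). All of these steps can be dropped if one does not split. Each $Y^i$ is a discounted conditional average of $\lambda D_xF-D_xH$ along $(X^i,Y^i)$, so $\E|Y^1_t-Y^2_t|$ can be estimated using only the Lipschitz constants of the data. With the weight $e^{-\lambda t/2}$, an integral over the past and a discounted integral over the future each gain a factor $2/\lambda$. The only large term, $\lambda D_xF$, depends on positions alone and therefore benefits from both gains. The proof thus reduces to the two inequalities \eqref{forward} and \eqref{backward}.

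The tools are all known. The pair $(X,Y)$ solves the forward-backward system of the stochastic maximum principle, used in MFG by Carmona and Delarue \cite{CD}, and formula \eqref{rep} is the version along trajectories of \cite[Proposition 2.8]{CC}. Exponential weights are familiar from the Lyapunov--Perron method, and one appears in \cite[Lemma 2.9]{CC}. For forward-backward stochastic equations they are used, in $L^2$, by Pardoux and Tang \cite{PT} and, in the infinite horizon McKean--Vlasov setting, by Bayraktar and Zhang \cite{BZ}. Our contribution is the observation that an $L^1$ estimate of this kind, together with a gradient bound read off from the same formula, proves the full theorem of \cite{CC}.

\section{Assumptions and preliminary results}\label{sec:prelim}

We write $D$ for the gradient in $x$, $\|\cdot\|_\infty$ for the supremum norm on $\R^n\times[0,\infty)$, and $d_1$ for the $1$-Wasserstein distance on $\mathcal P_1(\R^n)$. Matrices carry the operator norm. Let $m_0\in\mathcal P_1(\R^n)$, $\nu\ge0$, $C_o\ge1$ and $L>0$. Our hypotheses are the following.
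\begin{itemize}
\item[(F)] $F:\R^n\times\mathcal P_1(\R^n)\to\R$ is continuous, differentiable in $x$, and
\[
|D_xF(x,m)|\le L,\qquad |D_xF(x,m)-D_xF(y,\tilde m)|\le L\big(|x-y|+d_1(m,\tilde m)\big).
\]
\item[(H)] $H=H(p,x)$ belongs to $C^2(\R^n\times\R^n)$, and
\[
|H|\le C_o(1+|p|^2),\qquad |D_xH|,\ |D^2_{px}H|\le C_o(1+|p|),\qquad |D^2_{pp}H|,\ |D^2_{xx}H|\le C_o .
\]
\end{itemize}
Condition (F) is implied by (F1), (F2) of \cite{CC}, and (H) by (H1), (H2). Taylor's formula gives $|D_pH(p,x)\cdot e|\le|H(p+e,x)-H(p,x)|+C_o/2$ for unit vectors $e$, so $D_pH$ is bounded for bounded $p$, uniformly in $x$.

A \emph{solution} of \eqref{MFG} is a pair $u\in C^{2,1}(\R^n\times[0,\infty))$, $m\in C([0,\infty);\mathcal P_1(\R^n))$, with $m(0)=m_0$, that satisfies the first equation pointwise, the second in the sense of distributions, and
\begin{equation}\label{class}
\sup_{x,t}\frac{|u(x,t)|}{1+|x|}<\infty,\qquad \|Du\|_\infty<\infty .
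\end{equation}

Fix a filtered probability space carrying a Brownian motion $B$ in $\R^n$ and an $\mathcal F_0$-measurable random variable $\xi$ with law $m_0$, and put $\E_t=\E[\,\cdot\,|\,\mathcal F_t]$. By a \emph{drift} we mean a bounded continuous vector field $b(x,t)$ such that $Db$ exists and is continuous. For any drift, the equation
\begin{equation}\label{sde}
{\rm d}X_t=b(X_t,t)\dd t+\sqrt{2\nu}\dd B_t,\qquad t\ge t_0,
\end{equation}
has a unique strong solution for each integrable $\mathcal F_{t_0}$-measurable initial value, and
\begin{equation}\label{moment}
\E\sup_{t_0\le s\le T}|X_s|=O(T)\qquad\text{as }T\to\infty.
\end{equation}
Like \cite{CC}, we use the standard link between \eqref{sde} and the linear Fokker--Planck equation: if $m\in C([0,\infty);\mathcal P_1(\R^n))$ solves $\partial_tm-\nu\Delta m+{\rm div}(mb)=0$ with $m(0)=m_0$, and $X_0=\xi$, then $X_t$ has law $m(t)$. (For bounded coefficients, $m$ is the flow of marginals of a weak solution of \eqref{sde} by \cite[Theorem 2.6]{Fig}, and pathwise uniqueness implies uniqueness in law.)

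The only other tool is the Feynman--Kac formula. We include its proof because it will be applied to $Du$, which is not assumed to be of class $C^{2,1}$.

\begin{lemma}\label{FK}
Let $\lambda>0$, let $b$ be a drift and let $X$ solve \eqref{sde}. Suppose that $w$, $Dw$, $h$ are continuous on $\R^n\times[0,\infty)$, that $|w|+|h|\le C(1+|x|)$ for some $C$, and that
\[
-\partial_tw-\nu\Delta w-b\cdot Dw+\lambda w=h
\]
in the sense of distributions. Then
\[
w(X_t,t)=\E_t\int_t^\infty e^{-\lambda(s-t)}h(X_s,s)\dd s,\qquad t\ge t_0 .
\]
\end{lemma}

\begin{proof}
If $w$ is smooth, It\^o's formula gives, for $T\ge t$,
\[
w(X_t,t)=e^{-\lambda(T-t)}w(X_T,T)+\int_t^Te^{-\lambda(s-t)}\Big(h(X_s,s)\dd s-\sqrt{2\nu}\,Dw(X_s,s)\cdot{\rm d}B_s\Big).
\]
The identity extends to our $w$ by mollification (averaging over later times, so as to include $t=0$). Indeed $w$, $Dw$ and $(\partial_t+\nu\Delta)w=\lambda w-b\cdot Dw-h$ are continuous, so their mollifications converge locally uniformly, and each term converges in probability. By the identity itself and \eqref{moment}, the stochastic integral has an integrable supremum on bounded time intervals, so it is a martingale. Apply $\E_t$ and let $T\to\infty$, using \eqref{moment} again.
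\end{proof}

\begin{prop}[The gradient along trajectories]\label{grad}
Let $\lambda\ge2C_o$, let $(u,m)$ be a solution of \eqref{MFG}, and let $X$ solve \eqref{sde} with $b=-D_pH(\lambda Du,x)$. Then $Y_t=\lambda Du(X_t,t)$ satisfies
\begin{equation}\label{rep}
Y_t=\E_t\int_t^\infty e^{-\lambda(s-t)}\big(\lambda D_xF(X_s,m(s))-D_xH(Y_s,X_s)\big)\dd s,\qquad t\ge t_0 .
\end{equation}
Moreover, $\|\lambda Du\|_\infty\le1+2L$.
\end{prop}

\begin{proof}
By \eqref{class}, $R=\|\lambda Du\|_\infty$ is finite, so $b$ is a drift. Differentiating the first equation of \eqref{MFG} in the sense of distributions, we see that Lemma \ref{FK} applies to
\[
w=\lambda\,\partial_{x_k}u,\qquad h=\lambda\,\partial_{x_k}F(x,m(t))-(\partial_{x_k}H)(\lambda Du,x),\qquad k=1,\dots,n.
\]
This proves \eqref{rep}. Starting $X$ from an arbitrary point at an arbitrary time $t_0$ and taking $t=t_0$, we obtain
\[
R\le L+\frac{C_o}{\lambda}(1+R)\le L+\frac{1+R}2,
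\]
that is, $R\le1+2L$.
\end{proof}

\section{Main results}

\begin{thm}\label{main}
Assume {\rm (F)} and {\rm (H)}, and let $\lambda\ge\Lambda:=16\,C_o(1+L)^2$. If $(u_1,m_1)$ and $(u_2,m_2)$ are solutions of \eqref{MFG} in the class \eqref{class}, then $m_1\equiv m_2$ and $u_1\equiv u_2$.
\end{thm}

\begin{proof}
For $i=1,2$, let $X^i$ and $Y^i$ be given by
\[
X^i_t=\xi-\int_0^tD_pH(Y^i_s,X^i_s)\dd s+\sqrt{2\nu}\,B_t,\qquad Y^i_t=\lambda Du_i(X^i_t,t).
\]
By Proposition \ref{grad}, $(Y^i,X^i)$ stays in the convex set $\{|p|\le1+2L\}\times\R^n$. On this set, by (H), both $D_pH$ and $D_xH$ are Lipschitz for the distance $|p-q|+|x-y|$, with constant $K=2C_o(1+L)$. Put
\[
f(t)=\E|X^1_t-X^2_t|,\qquad g(t)=\E|Y^1_t-Y^2_t|,\qquad M=\sup_{t\ge0}e^{-\lambda t/2}\big(f(t)+g(t)\big).
\]
The drifts and the $Y^i$ are bounded, so $f+g$ grows at most linearly and $M<\infty$. Since $X^i_t$ has law $m_i(t)$, we also have $d_1(m_1(t),m_2(t))\le f(t)$.

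Subtracting the equations for $X^1$ and $X^2$ gives
\begin{equation}\label{forward}
f(t)\le K\int_0^t(f+g)(s)\dd s\le\frac{2K}{\lambda}\,Me^{\lambda t/2}.
\end{equation}
In particular $2\lambda Lf(s)+K(f+g)(s)\le(4L+1)KMe^{\lambda s/2}$. Subtracting the formulas \eqref{rep} for $Y^1$ and $Y^2$, and using (F) and $\E|\E_tZ|\le\E|Z|$, we therefore get
\begin{equation}\label{backward}
g(t)\le\int_t^\infty e^{-\lambda(s-t)}\big(2\lambda Lf(s)+K(f+g)(s)\big)\dd s\le\frac{2K(4L+1)}{\lambda}\,Me^{\lambda t/2}.
\end{equation}
The sum of \eqref{forward} and \eqref{backward} yields
\[
M\le\frac{4K(1+2L)}{\lambda}\,M .
\]
As $4K(1+2L)<8K(1+L)=\Lambda\le\lambda$, this forces $M=0$. Hence $m_1\equiv m_2$.

The equations for $u_1$ and $u_2$ now have the same right-hand side. So $w=u_1-u_2$ satisfies the hypotheses of Lemma \ref{FK} with $h=0$ and the drift
\[
b=-\int_0^1D_pH\big(\theta\lambda Du_1+(1-\theta)\lambda Du_2,x\big)\dd\theta .
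\]
Starting \eqref{sde} from any point $x$ at any time $t_0$ gives $w(x,t_0)=0$.
\end{proof}

In particular, \cite[Theorem 3.5]{CC} holds with $\eta'=16\,C_o(1+L)^2$. We close with two by-products, which play no part in the proof above.

\begin{rem}[Second derivatives]
A Hessian bound, which is an ingredient of the proof in \cite{CC}, comes out of the same computation. Let $\lambda\ge\Lambda$, take a single solution $(u,m)$, and let $X^1,X^2$ be its trajectories from $x$ and $y$ at time $t_0$. Define $f,g,M$ as before on $[t_0,\infty)$, with weight $e^{-\lambda(t-t_0)/2}$. The measure in \eqref{rep} is now the same for both trajectories, so $2\lambda L$ is replaced by $\lambda L$, and \eqref{forward}, \eqref{backward} become
\[
f(t)\le|x-y|+\frac{2K}{\lambda}Me^{\lambda(t-t_0)/2},\qquad
g(t)\le L|x-y|+\frac{2K(2L+1)}{\lambda}Me^{\lambda(t-t_0)/2}.
\]
Thus $M\le(1+L)|x-y|+M/2$. Since $M\ge|x-y|+|\lambda Du(x,t_0)-\lambda Du(y,t_0)|$, we conclude that
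\[
\|\lambda D^2u\|_\infty\le1+2L .
\]
This is the estimate of \cite[Proposition 2.1(iii)]{CC}, in operator norm. An independent proof seems useful: in the October 2025 version of \cite{CC}, the barrier for that estimate requires two roots with $y_2-y_1>1$, whereas their definition gives $0<y_1<y_2<1/(2C_o)$ for large $\lambda$.
\end{rem}

\begin{rem}[Finite horizon]
Consider the system on $[0,T]$ with $u(\cdot,T)=0$, as in \cite[Remark 3.6]{CC}. Every function $w$ to which we applied Lemma \ref{FK} then vanishes at time $T$, so the lemma and \eqref{rep} hold with $\int_t^T$ in place of $\int_t^\infty$. The remaining estimates are unchanged, and uniqueness holds for $\lambda\ge16\,C_o(1+L)^2$ and every $T$.
\end{rem}

\end{document}
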